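\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\st}{\mathrm s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bb}{\mathbf b}
\newcommand{\bg}{\mathbf g}
\newcommand{\bbu}{\bar{\mathbf u}}
\newcommand{\bbv}{\bar{\mathbf v}}
\newcommand{\bbw}{\bar{\mathbf w}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
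\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\jv}{\langle v\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Fokker-Planck-Navier-Stokes system]{Unconditional exponential relaxation for the Fokker-Planck-Navier-Stokes system with pointwise Brinkman force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider aligning Brownian particles suspended in a viscous incompressible fluid on the torus. Shvydkoy and Teolis proved exponential relaxation for large data when the Brinkman drag force is mollified. We remove the mollification in dimensions two, three and four: every Leray-Hopf weak solution of finite free energy relaxes exponentially, at a rate independent of the data. The result holds for all conservative alignment protocols of bounded strength, with no spectral gap, regularity or higher moment assumptions, and in every dimension if the drag is mollified. For the classical Vlasov-Fokker-Planck-Navier-Stokes system we compute the optimal rate. The main tool is a non-concentration estimate for fast particles which requires no regularity of the drift.
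\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A thin spray consists of small particles which fill a negligible part of an ambient fluid and exchange momentum with it by friction. We study a spray on $\Omega=\R^n/\Z^n$, $n\geq2$, described by the system of Shvydkoy and Teolis \cite{ST}:
\begin{equation}\label{e:FPNS}
\begin{cases}
\p_tf+v\cdot\n_xf+\alpha\n_v\cdot(\st_\rho([\bv]_\rho-v)f)=\beta\n_v\cdot((v-\bu_\e)f)+\sigma(\beta+\alpha\st_\rho)\Delta_vf,\\
\p_t\bu+(\bu\cdot\n)\bu+\n p=\nu\Delta\bu+\gamma\big(\rho(\bv-\bu_\e)\big)_\e,\\
\n\cdot\bu=0.
\end{cases}
\end{equation}
Here $f(t,x,v)$ is a probability density with macroscopic density $\rho$ and momentum $\rho\bv$, and $\bu$ is the fluid velocity. The pair $(\st_\rho,[\cdot]_\rho)$ describes communication between the particles, see Section \ref{s:EA}. The constants $\beta,\gamma,\nu,\sigma$ are positive and $\alpha\geq0$. The subscript $\e$ denotes convolution with a standard even mollifier, and no convolution is taken when $\e=0$. Thus $\e=0$ gives the physical, pointwise Brinkman force, and $\alpha=\e=0$ gives the classical Vlasov-Fokker-Planck-Navier-Stokes system.

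Let $\bbv=\int_\Omega\rho\bv\,dx$ and $\bbu=\int_\Omega\bu\,dx$. Conservation of momentum singles out a limiting velocity $\bbw$, and the distance to the corresponding equilibrium is measured by the free energy:
\[
\bbw=\frac{\gamma\bbv(0)+\beta\bbu(0)}{\gamma+\beta},\qquad
\cE=\sigma\int_{\Omega\times\R^n}f\log\frac f{\mu_{\bbw}}\,dv\,dx+\frac\beta{2\gamma}\int_\Omega|\bu-\bbw|^2dx,
\]
where $\mu_{\bbw}$ is the Maxwellian with mean $\bbw$ and temperature $\sigma$. The question is whether $\cE$ decays for arbitrary data, and how fast.

For the classical system, Goudon, He, Moussa and Zhang \cite{GHMZ} proved exponential convergence near equilibrium, and He \cite{He} treated large smooth data in two dimensions. Weak solutions were constructed by Chae, Kang and Lee \cite{CKL}. Recently, Dechicha and Hmidi \cite{DH} constructed weak solutions in every dimension and proved the qualitative statement that they converge in $L^1\times L^2$, without smallness. Without noise, exponential alignment is known under a uniform $L^{3/2}$ bound on the density \cite{CCK} or for small data \cite{HMM}, and Danchin and Shou \cite{DS} obtained an algebraic rate for large data in two dimensions.

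The closest result to ours is \cite[Theorem 3.5]{ST}. It gives exponential relaxation for large data when $\e>0$, with a rate depending on $\e$ and on the data. It requires bounded $f$ with more than $n+4$ moments, and a regular conservative model of type $(2,\infty)$ with a spectral gap. Choi and Shvydkoy \cite{CS} extended this approach to compressible fluids, again with an averaged drag. We know of no earlier rate for large data in three dimensions when $\e=0$.

The obstacle is the following. The dissipation forces the particles to follow the local fluid velocity, and it forces $\bu$ to be close to $\bbu$ in $H^1$. To combine these facts one has to bound $\int\rho|\bu-\bbu|^2dx$. In three dimensions this calls for $\rho\in L^{3/2}$, while the energy gives only $L\log L$. A small fast cluster, dragging a small pocket of fluid, might carry much energy and dissipate very little. We show that the noise rules this out. The argument has three ingredients.
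\begin{itemize}
\item Particles of speed $R$ cannot be confined to a set of measure much smaller than $R^{-n}$, whatever the drift, unless their dissipation far exceeds their energy (Proposition \ref{p:fast}).
\item If $\bu_\e-\bbu$ is small in $L^n$, then it is comparable to $R$ only on such a set. This allows us to recenter the Fisher information from $\bu_\e$ to $\bbu$ (Proposition \ref{p:center}).
\item The spatial entropy is recovered by duality with the Langevin semigroup (Lemma \ref{l:hypo}). No derivatives of the coefficients and no lower bound on $\rho$ are needed.
\end{itemize}
The second step uses the inequality $\|\bu_\e-\bbu\|_{L^n}\leq C\|\n\bu\|_2$, which holds when
\begin{equation}\label{e:range}
n\leq4\ \text{ and }\ \e\geq0,\qquad\text{or}\qquad n\geq5\ \text{ and }\ \e>0.
\end{equation}
We state the result here for the Cucker-Smale protocol. Theorem \ref{t:main} extends it to every conservative model of bounded strength.

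\begin{theorem}[Relaxation with the Cucker-Smale protocol]\label{t:CS}
Let $\st_\rho=\rho*\phi$ and $\st_\rho[\bv]_\rho=(\rho\bv)*\phi$, where $\phi\geq0$ is bounded and even, and assume \eqref{e:range}. Then every weak solution of Leray-Hopf class with $\cE(0)<\infty$ satisfies
\[
\cE(t)+\|f-\mu_{\bbw}\|_1^2+\|\bv-\bbw\|_{L^2(\rho)}^2+\|\bu-\bbw\|_2^2\leq Ce^{-ct}\cE(0),\qquad t\geq0.
\]
The rate $c>0$ depends only on the parameters of the system, and $C$ depends in addition on an upper bound for $\cE(0)$. For $n\leq4$ both constants are independent of $\e$.
\end{theorem}

For the classical system the best rate is explicit. Put $\kappa=2\pi$ and
\begin{equation}\label{e:F}
\cK(t)=\exp\Big(-\beta t-\frac{\sigma\kappa^2}{\beta^2}(\beta t-1+e^{-\beta t})\Big),\qquad
F(z)=\nu\kappa^2+\gamma-z-\gamma\beta\int_0^\infty e^{zt}\cK(t)\,dt.
\end{equation}
On $[0,\beta+\sigma\kappa^2/\beta)$ the function $F$ decreases strictly from $F(0)>0$ to $-\infty$. Let $\zeta$ be its zero.

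\begin{theorem}[The optimal rate]\label{t:sharp}
Let $\alpha=\e=0$, $2\leq n\leq4$, and
\[
\lambda_*=2\min\{\beta,\ \sigma\kappa^2/\beta,\ \zeta\}.
\]
If $0<\lambda\leq\lambda_*$ and $\lambda<2\beta$, then every weak solution of Leray-Hopf class satisfies $\cE(t)\leq Ce^{-\lambda t}\cE(0)$, where $C$ depends only on $\lambda$, the parameters, and an upper bound for $\cE(0)$. For every $\lambda>\lambda_*$ there is such a solution with $\limsup_{t\to\infty}e^{\lambda t}\cE(t)=\infty$.
\end{theorem}

The three terms in $\lambda_*$ come from heavy velocity tails, density waves and shear flows, respectively. We do not obtain a rate for $\e=0$, $n\geq5$ (see Remark \ref{r:scale}), and we do not treat non-conservative protocols such as that of Motsch and Tadmor.

\subsection{Notation}
The symbol $\iint$ denotes integration over $\Omega\times\R^n$, and $\jv=(1+|v|^2)^{1/2}$. We write $\cT=\p_t+v\cdot\n_x$, $\mu=\mu_0$, and
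\[
\cH=\iint f\log\frac f\mu,\qquad \cH_x=\int_\Omega\rho\log\rho\,dx.
\]
For a field $\bg=\bg(x)$ the partial Fisher informations are
\[
I^{\bg}=\iint\frac{|\sigma\n_vf+(v-\bg)f|^2}f,\qquad I^{\bg,\st_\rho}=\iint\st_\rho\frac{|\sigma\n_vf+(v-\bg)f|^2}f.
\]
Quotients by $f$ are taken to be zero where $f=0$. We denote by $\Gamma_q$ the periodized Gaussian on $\Omega$ with covariance $q\,\mathrm{Id}$. Fourier coefficients are indexed by $k\in2\pi\Z^n$.

\subsection{Conservative averaging models}\label{s:EA}
We follow the framework of \cite{Shv,ST}. A model assigns to each density $\rho$ a kernel $\phi_\rho(x,y)\geq0$, and
\[
\st_\rho[\bv]_\rho(x)=\int_\Omega\phi_\rho(x,y)\bv(y)\rho(y)\,dy.
\]
We assume only that the kernel is measurable along the solution, and that the model is \emph{conservative of bounded strength}:
\begin{equation}\label{e:cons}
\int_\Omega\phi_\rho(x,y)\rho(y)\,dy=\int_\Omega\phi_\rho(y,x)\rho(y)\,dy=\st_\rho(x),\qquad 0\leq\st_\rho\leq\overline S.
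\end{equation}
This covers the Cucker-Smale model $\phi_\rho=\phi(x-y)$ without Bochner positivity. It also covers the models $\mathcal M_\phi$ and $\mathcal M_{\rm seg}$ of \cite{ST} without the conditions $\phi>0$ and $\operatorname{supp}g_l=\Omega$.

\section{Weak solutions}

\subsection{Energy and entropy}
As computed in \cite{ST}, classical solutions satisfy $\frac d{dt}\cE=-\cD$, where
\[
\cD=\beta I^{\bu_\e}+\alpha I^{\bv,\st_\rho}+\frac\alpha2\int_{\Omega\times\Omega}\phi_\rho(x,y)|\bv(x)-\bv(y)|^2\rho(x)\rho(y)\,dx\,dy+\frac{\beta\nu}\gamma\|\n\bu\|_2^2 .
\]

\begin{definition}\label{d:weak}
A \emph{weak solution} (of Leray-Hopf class) is a distributional solution $(f,\bu)$ of \eqref{e:FPNS}, weakly continuous on $[0,\infty)$, such that $f(t)$ is a probability density, $\cE(0)<\infty$, $\n_v\sqrt f\in L^2_{\rm loc}([0,\infty);L^2)$, and
\begin{equation}\label{e:enineq}
\cE(t)+\int_s^t\cD\leq\cE(s)\qquad\text{for all }s\in\mathcal S\text{ and }t\geq s,
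\end{equation}
where $\mathcal S\subset[0,\infty)$ is a set of full measure containing $0$.
\end{definition}

This class contains the solutions constructed in \cite{ST} for conservative models. Set $E(t)=\inf\{\cE(s):s\in\mathcal S,\ s\leq t\}$. Then $\cE\leq E$, with equality on $\mathcal S$, and
\begin{equation}\label{e:E}
E(t)+\int_s^t\cD\leq E(s)\qquad\text{for all }0\leq s\leq t.
\end{equation}
We use only this form of the energy inequality. Hence any estimate on $[0,T]$ in terms of $E_0=E(0)$ also holds on $[s,s+T]$ with $E(s)$ in place of $E_0$.

From now on $\sigma=1$ and $\bbw=0$. The first is achieved by rescaling time and velocities, which divides $\alpha,\beta,\gamma,\nu$ by $\sqrt\sigma$. The second is achieved by a Galilean change of frame, which translates the kernel and preserves \eqref{e:cons}. The kinetic equation becomes
\begin{equation}\label{e:J}
\cT f=\n_v\cdot J,\qquad J=\st(\n_vf+vf)+\bb f,
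\end{equation}
with $\st=\beta+\alpha\st_\rho$ and $\bb=-\beta\bu_\e-\alpha\st_\rho[\bv]_\rho$.

\begin{lemma}\label{l:basic}
Every weak solution satisfies $\gamma\bbv+\beta\bbu=0$ and, for a.e.\ $t$,
\begin{gather}
\iint\frac{|J|^2}f\leq C\cD,\label{e:JD}\\
\cH_x+\frac12\|\bv\|_{L^2(\rho)}^2\leq\cH,\qquad\|\rho-1\|_1^2\leq\|f-\mu\|_1^2\leq2\cH,\label{e:CK}\\
I^0\leq4I^{\bbu},\qquad I^{\bbu}+\|\bu_\e\|^2_{L^2(\rho)}\leq C(\cD+\cE),\label{e:I}\\
\cE\leq\frac12I^{\bbu}+\cH_x+\frac\beta{2\gamma}\|\bu-\bbu\|_2^2.\label{e:LSI}
\end{gather}
\end{lemma}

\begin{proof}
We have
\[
J=\beta(\n_vf+(v-\bu_\e)f)+\alpha\st_\rho(\n_vf+(v-\bv)f)+\alpha\st_\rho(\bv-[\bv]_\rho)f,
\]
and $|\st_\rho(\bv-[\bv]_\rho)|^2(x)\leq\overline S\int\phi_\rho(x,y)|\bv(x)-\bv(y)|^2\rho(y)\,dy$ by Cauchy-Schwarz. This gives \eqref{e:JD}. The energy bounds the second moment of $f$. So, by a cutoff in $v$, we may test \eqref{e:J} with smooth $\psi$ such that $|\psi|+|\n_v\psi|\lesssim\jv$ and $|\cT\psi|\lesssim\jv^2$. Taking $\psi=v$ and using \eqref{e:cons}, we find $\frac d{dt}\bbv=-\beta\int\rho(\bv-\bu_\e)=-\frac\beta\gamma\frac d{dt}\bbu$.

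For any field $\bg$,
\[
\cH=\iint f\log\frac f{\rho\mu_{\bg}}+\cH_x+\int_\Omega\rho\Big(\bg\cdot\bv-\frac{|\bg|^2}2\Big)dx,\qquad I^{\bg}=I^{\bv}+\|\bv-\bg\|_{L^2(\rho)}^2 .
\]
The first identity with $\bg=\bv$ and the Csisz\'ar-Kullback inequality give \eqref{e:CK}. The second identity gives \eqref{e:I}, since $|\bbu|^2\leq|\bbv-\bbu|^2\leq I^{\bbu}$. Finally take $\bg=\bbu$. The Gaussian logarithmic Sobolev inequality \cite{Gross} gives $\iint f\log(f/\rho\mu_{\bbu})\leq\frac12I^{\bbu}$. Since $\bbu\cdot\bbv=-\frac\beta\gamma|\bbu|^2$, we obtain \eqref{e:LSI}.
\end{proof}

\subsection{Renormalization}

\begin{lemma}\label{l:chain}
Suppose $f\geq0$, $\cT f=\n_v\cdot J$, $J=0$ where $f=0$, and $f$, $|\n_vf|^2/f$, $|J|^2/f$ are locally integrable. If $\Phi$ is smooth and $\Phi''$ has compact support in $(0,\infty)$, then
\[
\cT\Phi(f)=\n_v\cdot(\Phi'(f)J)-\Phi''(f)\n_vf\cdot J .
\]
\end{lemma}

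\begin{proof}
The substitutions $(t,x,v)\mapsto(t-t',x-x'-tv',v-v')$ commute with $\cT$ and $\n_v$. Average over $(t',x',v')$ against an approximate identity, and denote the result by a subscript $\delta$. Then $f_\delta$ is smooth and $\cT f_\delta=\n_v\cdot J_\delta$, so the formula holds for $(f_\delta,J_\delta)$. By Cauchy-Schwarz, $|J_\delta|^2\leq f_\delta(|J|^2/f)_\delta$, and likewise for $\n_vf$. Hence
\[
|\Phi''(f_\delta)\n_vf_\delta\cdot J_\delta|\leq C\big(|\n_vf|^2/f+|J|^2/f\big)_\delta .
\]
The right side converges in $L^1_{\rm loc}$, so we can pass to the limit by dominated convergence.
\end{proof}

\subsection{Existence for the pointwise force}
The next statement is not used later. It shows that the class of Definition \ref{d:weak} contains solutions with large data when $\e=0$.

\begin{proposition}
Let $n\leq3$ and $\e=0$, and consider the Cucker-Smale model with a smooth radially decreasing kernel $\phi\not\equiv0$. A weak solution exists for every bounded initial probability density with finite third moment and every divergence-free initial velocity in $L^2$.
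\end{proposition}

\begin{proof}
By \cite[Theorem 2.5]{ST}, for $\e>0$ and $\alpha+\e$ in place of $\alpha$ there is a weak solution $(f^\e,\bu^\e)$ with these data. On any interval $[0,T]$, $f^\e$ is bounded and has bounded third moment $m_3$. These bounds are uniform in $\e$. For $\|f^\e\|_\infty$ this is the maximum principle. For $m_3$, note that $\st_\rho[\bv]_\rho$ is bounded by the energy, and that $\int|v|^2f^\e dv\leq C(1+\int|v|^3f^\e dv)^{5/6}$. Therefore $\dot m_3\leq C(1+\|\bu^\e\|_6)(1+m_3)^{5/6}$, and $\bu^\e$ is bounded in $L^2_tL^6_x$. In particular, $\rho^\e$ is bounded in $L^\infty_tL^2_x$.

Now $f^\e$, $\n_vf^\e$ and $J^\e$ are bounded in $L^2$. By Bouchut's theorem \cite{Bou}, $f^\e$ is then locally bounded in $L^2_{t,v}H^{1/3}_x$. The drag is bounded in $L^2_tL^1_x$. The Aubin-Lions lemma gives a subsequence along which $f^\e\to f$ a.e.\ and $\bu^\e\to\bu$ in $L^2_{t,x}$. By the moment bound, $\jv^2f^\e$ and $f^\e\log f^\e$ converge in $L^1$. So all terms of \eqref{e:FPNS} pass to the limit, and the energies converge for a.e.\ $t$ along a further subsequence.

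The time integral of $\cD$ is lower semicontinuous. Indeed, $\cD$ is a combination with nonnegative coefficients of the squared $L^2$ norms of $\n\bu$, $2\n_v\sqrt f+(v-\bu_\e)\sqrt f$ and $\sqrt{\st_\rho}(2\n_v\sqrt f+v\sqrt f)$, which converge weakly, minus the convergent term $\alpha\int\rho\bv\cdot((\rho\bv)*\phi)$. This gives \eqref{e:enineq} for a.e.\ $t$, and then for all $t$ by weak continuity and lower semicontinuity of $\cE$.
\end{proof}

For $n=4$ we make no such existence claim. However, the bound of Theorem \ref{t:CS} is uniform in $\e$, so it passes to every weak limit of the solutions of \cite{ST} as $\e\to0$.

\section{Non-concentration of fast particles}

This section concerns only the linear equation \eqref{e:J} on $(0,T)$, $T\geq3$. The coefficients $\st(t,x)\in[\beta,\bar\st]$ and $\bb(t,x)$ are measurable, $f\geq0$, and $f$, $|\n_vf|^2/f$, $|J|^2/f$ are integrable. Given $R\geq1$ and $K_0\geq R^{-n-3}$, put
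\begin{equation}\label{e:m}
m=\int_0^T\int_\Omega\int_{R/2\leq|v|\leq4R}\Big(f\one_{\{f>K_0/4\}}+\frac{|J|^2}{R^2f}\Big)dv\,dx\,dt.
\end{equation}

\begin{proposition}\label{p:fast}
Let $m\leq m_*$ and $\theta=1/(3n+4)$. For every measurable $A\subset[1,T-1]\times\Omega$,
\begin{equation}\label{e:fast}
\int_A\int_{R<|v|\leq2R}f\one_{\{f>K_0\}}\,dv\,dx\,dt\leq Cm\,(R^n|A|)^\theta,
\end{equation}
where $C$ depends only on $n,T,\beta,\bar\st,m_*$.
\end{proposition}

Truncation at level sets and comparison with the Kolmogorov equation are familiar from kinetic De Giorgi-Moser theory \cite{PP,GIMV,GM}. Here the drift has no Lebesgue bound, and we compensate by comparing with an equation whose diffusivity is the large number $R$. The count of pairs in Step 3 below follows C\'ordoba's $L^2$ argument \cite{Cor}.

\subsection{Truncation at one level}

\begin{lemma}\label{l:level}
For each $K\geq K_0$ there is a compactly supported function $w$ on $\R\times\Omega\times\R^n$ with $0\leq w\leq K$, such that $w=K$ wherever $1\leq t\leq T-1$, $R\leq|v|\leq2R$ and $f\geq K$, and
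\[
\cT w=R\Delta_vw+\n_v\cdot Z+Y,\qquad
\sup_t\|w(t)\|_1\leq Cm,\quad\|Z\|_{L^2_{t,x,v}}^2\leq CKR^2m,\quad\|Y\|_{L^1_{t,x,v}}\leq CRm.
\]
\end{lemma}

\begin{proof}
Take smooth cutoffs $\vartheta(t)$ and $\chi(v)$ with values in $[0,1]$. Let $\vartheta$ be supported in $(0,T)$ and equal to $1$ on $[1,T-1]$. Let $\chi$ be supported in $\{R/2\leq|v|\leq4R\}$ and equal to $1$ on $\{R\leq|v|\leq2R\}$, with $|\n^j\chi|\leq CR^{-j}$ for $j=1,2$. Fix a smooth convex function $\Phi$, vanishing on $[0,\frac14]$, whose second derivative is positive exactly on $(\frac14,2)$. Define
\[
\Phi_K(z)=K\Phi(z/K),\qquad\Psi_K(z)=z\Phi_K'(z)-\Phi_K(z),\qquad\Lambda_K(z)=\int_0^z\frac{\Psi_K(y)}y\,dy.
\]
All three functions are bounded by $Cz\one_{\{z>K/4\}}$. With $B=\st v+\bb$ we have $\n_v\cdot B=n\st$ and
\[
\Phi_K''(f)\n_vf\cdot J=\st\Phi_K''(f)|\n_vf|^2+B\cdot\n_v\Psi_K(f),\qquad
\Psi_K(f)B=\frac{\Psi_K(f)}fJ-\st\n_v\Lambda_K(f).
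\]
Apply Lemma \ref{l:chain} to $\Phi_K$, test with $\chi$, and integrate by parts in $v$ for a.e.\ $(t,x)$. This gives
\[
\frac d{dt}\iint\chi\Phi_K(f)+\iint\st\chi\Phi_K''(f)|\n_vf|^2
=\iint\Big(n\st\chi\Psi_K(f)+\st\Lambda_K(f)\Delta\chi-\frac{\Phi_K(f)}fJ\cdot\n\chi\Big).
\]
The last integrand is supported in $\operatorname{supp}\chi$ and bounded by $C\one_{\{f>K/4\}}(f+|J|/R)$. Its space-time integral is therefore at most $Cm$. Multiplying by $\vartheta$ and integrating in time, we obtain
\begin{equation}\label{e:level}
\operatorname*{ess\,sup}_t\iint\vartheta\chi\Phi_K(f)+\frac1K\int_0^T\!\!\iint\vartheta\chi\one_{\{K/2\leq f\leq K\}}|\n_vf|^2\leq Cm.
\end{equation}

Now let $\psi$ be smooth and nondecreasing, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Put $w=K\psi(f/K)\chi\vartheta$. By Lemma \ref{l:chain} the equation for $w$ holds with
\begin{align*}
Z&=\psi'(f/K)\chi\vartheta J-R\n_vw,\\
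Y&=-K^{-1}\psi''(f/K)\chi\vartheta\,\n_vf\cdot J-\psi'(f/K)\vartheta\,J\cdot\n\chi+K\psi(f/K)\chi\vartheta'.
\end{align*}
Since $\psi\leq C\Phi$, \eqref{e:level} gives $\|w(t)\|_1\leq Cm$. This holds for all $t$ if we take the weakly continuous representative. Also $\|\n_vw\|_{L^2}^2\leq CKm$, by \eqref{e:level} and \eqref{e:m}. Finally, $\int_0^T\!\iint\chi\one_{\{f\leq K\}}|J|^2\leq KR^2m$. The bound on $Z$ follows, and so does the bound on $Y$, by Cauchy-Schwarz.
\end{proof}

\subsection{Proof of Proposition \ref{p:fast}}
Put $a=R^n|A|$. The left side of \eqref{e:fast} is at most $m$, so we may assume $0<a<1$ and $m>0$. For $K=2^jK_0$, $j\geq0$, let $M_K$ be the contribution of $\{K<f\leq2K\}$ to that integral, and set
\[
\xi=\frac K{mR^n}.
\]
Let $w$ be given by Lemma \ref{l:level}.

\smallskip
\emph{Step 1. Comparison.} Let $h\in(0,1]$ and $\tau=h/R$. Cover $[1,T-1]$ by consecutive intervals $P_i=[t_i+\tau,t_i+2\tau)$ of total length at most $T$. On $P_i$, define $g\geq0$ to be the solution of
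\[
\cT g=R\Delta_vg,\qquad g(t_i)=w(t_i).
\]
By Duhamel's formula, which follows by testing with solutions of the backward equation, $w-g=e_1+e_2$. Here $e_1,e_2$ solve the same equation with zero data at $t_i$ and with sources $\n_v\cdot Z$ and $Y$. The energy estimate and $L^1$ contraction give, for $t\in P_i$,
\[
\|e_1(t)\|_2^2\leq\frac1{2R}\int_{t_i}^{t_i+2\tau}\|Z\|_2^2\,ds,\qquad\|e_2(t)\|_1\leq\int_{t_i}^{t_i+2\tau}\|Y\|_1\,ds.
\]
We have the pointwise inequality $K\one_{\{w=K\}}\leq2g\one_{\{g\geq K/2\}}+16e_1^2/K+4|e_2|$. The intervals $[t_i,t_i+2\tau)$ overlap at most twice, so the last two terms have total integral at most $C\tau Rm=Chm$. Hence
\begin{equation}\label{e:compare}
M_K\leq Chm+4\int_A\int_{\R^n}g\one_{\{g\geq K/2\}}\,dv\,dx\,dt.
\end{equation}

\smallskip
\emph{Step 2. High levels.} The fundamental solution of $\cT-R\Delta_v$ at time $s$ is the law of
\[
\Big(x+sv+\sqrt{2R}\int_0^s\mathcal B_{s'}\,ds',\ v+\sqrt{2R}\,\mathcal B_s\Big),
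\]
where $\mathcal B$ is a Brownian motion. The velocity is Gaussian with variance $2Rs$ in each coordinate. Conditionally on it, the position is Gaussian with variance $Rs^3/6$, which is at most $2$ for $s\leq2\tau$. So the periodized kernel is bounded by $C(Rs^2)^{-n}$, and $g\leq CmR^nh^{-2n}$. If $\xi\geq C_1$ for a large constant $C_1$, the choice $h=(C_1/\xi)^{1/(2n)}$ makes $g<K/2$ everywhere. Since always $M_K\leq m$, \eqref{e:compare} gives, for every $\xi$,
\begin{equation}\label{e:high}
M_K\leq Cm\,\xi^{-1/(2n)}.
\end{equation}

\smallskip
\emph{Step 3. Low levels.} Let $\rho_g=\int g\,dv$. The position in Step 2 has variance $\frac23Rs^3$. Therefore
\[
\|\rho_g(t_i+s)\|_2^2=\int w(t_i,x,v)\,w(t_i,x',v')\,\Gamma_{\frac43Rs^3}\big(x-x'+s(v-v')\big)\,dx\,dv\,dx'\,dv'.
\]
Put $r^2=R\tau^3=h^3/R^2\leq1$. For $s\in[\tau,2\tau]$ the kernel is at most $C\Gamma_{11r^2}$. Fix $W>0$. As $w\leq K$, the pairs with $|v-v'|\leq W$ contribute at most $CmKW^n$.

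If $|v-v'|>W$, some coordinate of $v-v'$ is at least $W/\sqrt n$ in absolute value. The function $\Gamma_{11r^2}$ is a product of $n$ periodic functions, each with mean one and bounded by $C/r$. We average the factor corresponding to that coordinate and bound the others:
\[
\frac1\tau\int_\tau^{2\tau}\Gamma_{11r^2}\big(x-x'+s(v-v')\big)\,ds\leq Cr^{1-n}\Big(1+\frac1{\tau W}\Big).
\]
Consequently,
\[
\frac1\tau\int_{P_i}\|\rho_g\|_2^2\,dt\leq CmKW^n+Cm^2r^{1-n}\Big(1+\frac1{\tau W}\Big)
\leq Cm^2R^nh^{-3n/2}\Big(\xi W^n+\frac1R+\frac1W\Big).
\]
Choose $W=\xi^{-1/(n+1)}$ and write $p=\xi^{1/(n+1)}+R^{-1}$. By \eqref{e:compare} and Cauchy-Schwarz on $A$,
\[
M_K\leq Cm\big(h+h^{-3n/4}(ap)^{1/2}\big).
\]
If $ap\leq1$ we take $h=(ap)^{2\theta}$. Otherwise we use $M_K\leq m$. In both cases
\begin{equation}\label{e:low}
M_K\leq Cm\,a^{2\theta}\big(\xi^{2\theta/(n+1)}+R^{-2\theta}\big).
\end{equation}

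\smallskip
\emph{Step 4. Summation.} We use \eqref{e:high} when $\xi>1/a$ and \eqref{e:low} when $\xi\leq1/a$. In the latter range $R^{-n-3}\leq K\leq m_*R^n/a$, so it contains at most $C(1+\log(R/a))$ levels. Thus
\[
\sum_KM_K\leq Cm\Big(a^{1/(2n)}+a^{2\theta n/(n+1)}+(a/R)^{2\theta}\big(1+\log(R/a)\big)\Big)\leq Cm\,a^\theta.\qquad\qed
\]

\begin{remark}\label{r:scale}
The scale $R^{-n}$ is optimal for general drifts. Let $\varrho$ be a smooth bump of unit mass and radius $1/R$, let $|v_*|=\frac32R$, and put $f=\varrho(x-tv_*)\mu_{v_*}(v)$. This solves \eqref{e:J} with $J=-f\n_x\log f$. It has $m\sim1$ and lives on a set with $|A|\sim R^{-n}$. The matching norm for the fluid is $L^n$, and $H^1\subset L^n$ only for $n\leq4$. This is the sole source of the restriction \eqref{e:range}.
\end{remark}

\section{Alignment and synchronization}

We return to weak solutions of \eqref{e:FPNS}, and assume \eqref{e:range} and $E_0\leq E_*$. Constants may now depend on $E_*$.

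\subsection{Centered Fisher information}
We first separate the part of $f$ which is far above equilibrium. For $L>1$ let
\[
f^\sharp=f\one_{\{f>L\jv^{-n-3}\}},\qquad f^\flat=f-f^\sharp.
\]

\begin{lemma}\label{l:split}
There is $L_0=L_0(n)\geq e^2$ such that, for $L\geq L_0$,
\[
\iint(|v|^2+\log L)f^\sharp\leq4\cH,\qquad\Big\|\int_{\R^n}\jv|f^\flat-\mu|\,dv\Big\|_{L^2(\Omega)}^2\leq CL\cH.
\]
\end{lemma}

\begin{proof}
Let $\mathfrak h=f\log(f/\mu)-f+\mu\geq0$, so that $\iint\mathfrak h=\cH$. Choose $L_0$ so large that $\mu\leq L_0\jv^{-n-3}$, and that $\log(f/\mu)-1\geq\frac12\log L+\frac14|v|^2$ wherever $f^\sharp\neq0$. The first bound follows. Where $f^\sharp\neq0$ we also have $\mu\leq f\leq\mathfrak h$. Elsewhere we use $(f-\mu)^2\leq2\max\{f,\mu\}\mathfrak h$. In both cases $|f^\flat-\mu|^2\leq2L\jv^{-n-3}\mathfrak h$, and Cauchy-Schwarz in $v$ gives the second bound.
\end{proof}

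\begin{proposition}\label{p:center}
Fix $T\geq3$. For every $\eta\in(0,1)$ there are $\delta,C_\eta>0$ such that, with $G=\{t\in[1,T-1]:\cD(t)\leq\delta\}$,
\[
\int_G\big(I^{\bbu}-I^{\bu_\e}\big)_+dt\leq\eta E_0+C_\eta\int_G\|\bu-\bbu\|_2^2\,dt.
\]
\end{proposition}

\begin{proof}
Below, $C$ is independent of $\eta,\delta,L$. Put $U=\bu_\e-\bbu$. Expanding the squares gives
\[
I^{\bbu}-I^{\bu_\e}=\iint f\omega,\qquad\omega=2(v-\bbu)\cdot U-|U|^2.
\]
Since $|\bbu|\leq C$, we have $\omega\leq C\jv\min\{|U|,\jv\}$. Since $U$ has mean zero, $\iint\mu\,(v-\bbu)\cdot U=0$. So Lemma \ref{l:split} gives
\[
\iint f^\flat\omega\leq2\iint(f^\flat-\mu)(v-\bbu)\cdot U\leq C(LE_0)^{1/2}\|U\|_2\leq\eta E_0+\frac{CL}\eta\|\bu-\bbu\|_2^2.
\]
To treat $f^\sharp$, divide velocity space into the unit ball and the shells $R<|v|\leq2R$, $R=1,2,4,\dots$. On each shell distinguish the cases $|U|\leq\eta R$ and $|U|>\eta R$. By Lemma \ref{l:split},
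\begin{equation}\label{e:sharp}
\iint f^\sharp\omega\leq\frac{CE_0}{\log L}+C\eta E_0+C\sum_RR^2\int_{\{|U|>\eta R\}}\int_{R<|v|\leq2R}f^\sharp\,dv\,dx.
\end{equation}

Let $A_R=\{(t,x):t\in G,\ |U|>\eta R\}$. By \eqref{e:range}, $\|U\|_n\leq C\|\n\bu\|_2\leq C\delta^{1/2}$ on $G$. Hence
\[
R^n|A_R|\leq C\eta^{-n}\delta^{n/2}.
\]
Define $m_R$ by \eqref{e:m} with $K_0=2^{n+5}L_0R^{-n-3}$. If $|v|\geq R/2$ and $f>K_0/4$, then $f>L_0\jv^{-n-3}$. So Lemma \ref{l:split}, \eqref{e:JD} and \eqref{e:E} give
\[
\sum_RR^2m_R\leq CE_0 .
\]
In particular $m_R\leq CE_*$. If $L\geq4\cdot6^{n+3}L_0$, then $f^\sharp\leq f\one_{\{f>K_0\}}$ on the shell $R<|v|\leq2R$. By Proposition \ref{p:fast}, the integral over $G$ of the last term in \eqref{e:sharp} is at most $C(\eta^{-n}\delta^{n/2})^\theta E_0$.

Choosing $L$ large and $\delta$ small, we obtain the claim with $C\eta$ in place of $\eta$, which is equivalent.
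\end{proof}

\subsection{Hypocoercivity}
Let $\cL=v\cdot\n_x+\beta(\Delta_v-v\cdot\n_v)$ and
\[
d(t)=\frac{1-e^{-\beta t}}\beta,\qquad q(t)=2\beta\int_0^td(s)^2ds.
\]
For a function $\varphi$ on $\Omega$, direct differentiation shows that
\begin{equation}\label{e:Langevin}
\varphi_t(x,v)=(\Gamma_{q(t)}*\varphi)(x+d(t)v)
\end{equation}
solves $\p_t\varphi_t=\cL\varphi_t$ with data $\varphi$. The next lemma is a periodic counterpart of the controlled entropy estimate of Li and Lu \cite{LL}, which rests on optimal transport. On the torus the logarithmic transformation of stochastic control \cite{Fle} gives a short proof.

\begin{lemma}\label{l:hypo}
For $t\geq\tau>0$, with $C$ independent of $\tau$,
\[
\cH_x(t)\leq\|\Gamma_{q(\tau)}*(\rho(t)-1)\|_\infty\,\|f(t-\tau)-\mu\|_1+C\int_{t-\tau}^t(\cD+I^{\bbu})\,ds.
\]
\end{lemma}

\begin{proof}
Let $\varphi>0$ be smooth with $\int\varphi=1$, and put $\psi(s)=\log\varphi_{t-s}$. Then $\p_s\psi+\cL\psi+\beta|\n_v\psi|^2=0$. With $\tilde J=J-\beta(\n_vf+vf)$, testing \eqref{e:J} gives
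\[
\frac d{ds}\iint f\psi=-\beta\iint f|\n_v\psi|^2-\iint\tilde J\cdot\n_v\psi\leq\frac1{4\beta}\iint\frac{|\tilde J|^2}f\leq C(\cD+I^{\bbu}),
\]
by \eqref{e:JD} and \eqref{e:I}. Since $\log\varphi_\tau\leq\varphi_\tau-1$ and $\iint\mu\varphi_\tau=1$, it follows that
\[
\int_\Omega\rho(t)\log\varphi\,dx\leq\|\Gamma_{q(\tau)}*(\varphi-1)\|_\infty\|f(t-\tau)-\mu\|_1+C\int_{t-\tau}^t(\cD+I^{\bbu})\,ds.
\]
By mollification this extends to measurable $\varphi$ bounded above and away from zero. Take for $\varphi$ the function $\min\{\max\{\rho(t),1/j\},j\}$, normalized to unit mass, and let $j\to\infty$.
\end{proof}

\begin{theorem}\label{t:main}
Suppose the model satisfies \eqref{e:cons}, and assume \eqref{e:range}. There is $c>0$, and for each $E_*>0$ there is $C>0$, such that every weak solution with $\cE(0)\leq E_*$ satisfies
\[
\cE(t)+\|f-\mu_{\bbw}\|_1^2+\|\bv-\bbw\|_{L^2(\rho)}^2+\|\bu-\bbw\|_2^2\leq Ce^{-ct}\cE(0),\qquad t\geq0.
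\]
The rate $c$ depends only on $n,\beta,\gamma,\nu,\sigma$, an upper bound for $\alpha\overline S$, and, if $n\geq5$, the mollifier. The constant $C$ depends in addition on $E_*$.
\end{theorem}

\begin{proof}
Fix $T_0$ with $\|\Gamma_{q(T_0)}-1\|_\infty\leq\frac18$. Put $T=T_0+3$ and $D=\int_0^T\cD\,dt$. Let $\delta$ and $G$ be given by Proposition \ref{p:center}. On $[1,T-1]\setminus G$ we have $\cD>\delta$, so \eqref{e:I} gives $I^{\bbu}\leq C(1+E_*/\delta)\cD$. Combining this with Proposition \ref{p:center} and the Poincar\'e inequality, we find
\begin{equation}\label{e:ID}
\int_1^{T-1}I^{\bbu}dt\leq\eta E_0+C_\eta D.
\end{equation}
For $t\in[T_0+1,T_0+2]$, Lemma \ref{l:hypo} with $\tau=T_0$ and \eqref{e:CK} give
\[
\cH_x(t)\leq\frac14E_0+C\int_1^{T-1}(\cD+I^{\bbu})\,ds.
\]
Insert this in \eqref{e:LSI} and integrate over $[T_0+1,T_0+2]$. Using \eqref{e:ID} with a small fixed $\eta$, we get
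\[
E(T)\leq\frac12E_0+CD\leq\frac12E_0+C(E_0-E(T)).
\]
By translation in time, there is $c_*=c_*(E_*)\in(0,1)$ such that $E(t+T)\leq(1-c_*)E(t)$ whenever $E(t)\leq E_*$. Hence $E\leq1$ after a time depending only on $E_*$ and the parameters. From then on we can use $c_*(1)$, which does not depend on the data. This proves $E(t)\leq Ce^{-ct}E_0$. The remaining norms are controlled by $\cE$, by \eqref{e:CK}.
\end{proof}

Theorem \ref{t:CS} is the special case $\phi_\rho(x,y)=\phi(x-y)$.

\section{The optimal rate}

In this section $\alpha=\e=0$ and $n\leq4$. We show that the energy decays at a rate close to $2\beta$, up to an error involving finitely many Fourier modes. These modes are then estimated explicitly.

\subsection{Reduction to low modes}

\begin{lemma}\label{l:garding}
For every $\eta\in(0,1)$ there are $\delta_\eta,k_\eta,C_\eta>0$ such that, if $t\geq1$ and $E(t-1)\leq\delta_\eta$, then
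\[
\int_t^{t+1}(2\beta\cE-\cD)_+ds\leq\eta E(t-1)+C_\eta\int_t^{t+1}N^2ds,\qquad N^2=\sum_{0<|k|\leq k_\eta}\big(|\hat\rho(k)|^2+|\hat\bu(k)|^2\big).
\]
\end{lemma}

\begin{proof}
We may take $t=1$. Use Proposition \ref{p:center} with $T=3$ and $E_*=1$, and let $\delta_\eta=\min\{1,\delta/(2\beta)\}$. The integrand vanishes outside $G$. On $G$, \eqref{e:LSI} bounds it by $\beta(I^{\bbu}-I^{\bu})_++2\beta\cH_x+C\|\bu-\bbu\|_2^2$. So its integral is at most
\[
\beta\eta E_0+C_\eta\int_1^2\|\bu-\bbu\|_2^2\,ds+2\beta\int_1^2\cH_x\,ds.
\]
For the second term we use $\|\bu-\bbu\|_2^2\leq N^2+k_\eta^{-2}\|\n\bu\|_2^2$ and $\int_1^2\|\n\bu\|_2^2\leq CE_0$. For the third we use Lemma \ref{l:hypo} with $\tau=\eta$. By \eqref{e:I}, $\int_0^2(\cD+I^{\bbu})\leq CE_0$, and by \eqref{e:CK}, $|\hat\rho(k)|\leq\sqrt{2E_0}$ for $k\neq0$. Therefore
\[
\int_1^2\cH_x\,ds\leq C\eta E_0+\sqrt{2E_0}\int_1^2\sum_{0<|k|\leq k_\eta}|\hat\rho(k)|\,ds+2E_0\sum_{|k|>k_\eta}e^{-q(\eta)|k|^2/2}.
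\]
Taking $k_\eta$ large and applying Young's inequality gives the claim with $C\eta$ in place of $\eta$.
\end{proof}

\begin{lemma}\label{l:modes}
If $k\neq0$ and $0<\ell\leq\min\{\kappa^2/\beta,\zeta\}$, then
\[
e^{\ell t}\big(|\hat\rho(t,k)|+|\hat\bu(t,k)|\big)\leq C_k\Big(\sqrt{E_0}+\int_0^te^{\ell s}(\cE+\cD)\,ds\Big).
\]
\end{lemma}

\begin{proof}
Let $Q=\|\bu\|_2^2+\iint\jv|\bu||f-\mu|$. Write $|f-\mu|\leq|f^\flat-\mu|+f^\sharp$ with $L=L_0$. By Lemma \ref{l:split}, Cauchy-Schwarz and \eqref{e:I},
\[
Q\leq C(\cE+\cD),\qquad\iint\jv|f(0)-\mu|\leq C\sqrt{E_0}.
\]
Fix a unit vector $e\perp k$ and set
\[
\varphi_t=e^{-q(t)|k|^2/2}e^{-ik\cdot(x+d(t)v)},\qquad\psi_t=e^{-\beta t}(e\cdot v)\varphi_t.
\]
Both solve $\p_t\Xi_t=\cL\Xi_t$: the first by \eqref{e:Langevin}, the second because $e\cdot\n_v\varphi_t=0$. For either of them, testing the kinetic equation gives
\begin{equation}\label{e:Duh}
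\iint(f(t)-\mu)\Xi_0=\iint(f(0)-\mu)\Xi_t+\beta\int_0^t\!\!\iint f(s)\,\bu(s)\cdot\n_v\Xi_{t-s}\,ds.
\end{equation}
We have $q(t)+d(t)^2=2(\beta t-1+e^{-\beta t})/\beta^2$. Hence
\[
|\varphi_t|+|\n_v\varphi_t|\leq C_ke^{-\kappa^2t/\beta},\qquad|\psi_t|+|\n_v\psi_t|\leq C_k\jv e^{-(\beta+\kappa^2/\beta)t}.
\]
In the last term of \eqref{e:Duh} write $f=\mu+(f-\mu)$. The part with $f-\mu$ is controlled by $Q$. For the part with $\mu$, we use $k\cdot\hat\bu(k)=0$ to get
\[
\iint\mu\,\bu\cdot\n_v\varphi_t=0,\qquad\iint\mu\,\bu\cdot\n_v\psi_t=\cK_k(t)\,e\cdot\hat\bu(k).
\]
Here $\cK_k$ is defined as $\cK$ in \eqref{e:F} with $|k|$ in place of $\kappa$, so that $0<\cK_k\leq\cK$. The choice $\Xi=\varphi$ now gives the bound on $\hat\rho$.

The choice $\Xi=\psi$ gives a formula for $e\cdot\widehat{\rho\bv}(k)$. Insert it in the fluid equation for $y=e\cdot\hat\bu(k)$, in which the pressure does not appear. The terms $\bu\otimes\bu$ and $(\rho-1)\bu$ are controlled by $Q$. We obtain
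\[
y'+(\nu|k|^2+\gamma)y=\gamma\beta\int_0^t\cK_k(t-s)y(s)\,ds+\mathcal R,\qquad
\int_0^te^{\ell s}|\mathcal R|\,ds\leq C_k\Big(\sqrt{E_0}+\int_0^te^{\ell s}Q\,ds\Big),
\]
where we used $\ell<\beta+\kappa^2/\beta$. Thus $|y|'+(\nu\kappa^2+\gamma)|y|\leq\gamma\beta\,\cK*|y|+|\mathcal R|$. Multiplying by $e^{\ell t}$ and integrating,
\[
e^{\ell t}|y(t)|+F(\ell)\int_0^te^{\ell s}|y|\,ds\leq|y(0)|+\int_0^te^{\ell s}|\mathcal R|\,ds.
\]
Since $\ell\leq\zeta$, we have $F(\ell)\geq0$. As $e\perp k$ is arbitrary, the bound on $\hat\bu$ follows.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{t:sharp}}
Suppose that $E(t)\leq Ce^{-\lambda_0t}E_0$ for some $\lambda_0>0$. Let $0<\ell<\min\{\lambda_0,\beta\}$ and $\ell\leq\min\{\kappa^2/\beta,\zeta\}$. We claim that the same bound holds with $2\ell$ in place of $\lambda_0$.

Fix $\ell'\in(\ell,\beta)$, and apply Lemma \ref{l:garding} with $\eta=2(\beta-\ell')e^{-6\beta}$. Since $\int_t^\infty\cD\leq E(t)$, we have $\int_0^\infty e^{\ell s}(\cE+\cD)\,ds\leq CE_0$. So Lemma \ref{l:modes} gives $N^2\leq Ce^{-2\ell t}E_0$.

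By Theorem \ref{t:main}, there is an integer $j_0\geq2$, depending only on $E_*$, $\eta$ and the parameters, such that $E(j_0-1)\leq\delta_\eta$. For integers $j>j_0$, \eqref{e:E} implies
\[
e^{2\ell'j}E(j)+2(\beta-\ell')\int_{j_0}^je^{2\ell's}E\,ds\leq CE_0+\int_{j_0}^je^{2\ell's}(2\beta\cE-\cD)_+ds.
\]
We apply Lemma \ref{l:garding} on each interval $[i,i+1]$, $j_0\leq i<j$. By monotonicity,
\[
\eta\,e^{2\ell'(i+1)}E(i-1)\leq2(\beta-\ell')\int_{i-2}^{i-1}e^{2\ell's}E\,ds.
\]
These terms are absorbed by the left side, up to $CE_0$. What remains is
\[
e^{2\ell'j}E(j)\leq CE_0+C\int_{j_0}^je^{2\ell's}N^2ds\leq Ce^{2(\ell'-\ell)j}E_0,
\]
and the claim follows.

Given $\lambda$ as in the theorem, start from the rate in Theorem \ref{t:main} and apply the claim repeatedly with $\ell=\min\{3\lambda_0/4,\lambda/2\}$. The rate $\lambda$ is reached in finitely many steps.\qed

\subsection{Proof of optimality}
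We give three families of solutions with $\bbw=0$. In each, $\bu$ is smooth, $f$ is a classical solution of a linear Fokker-Planck equation, and the energy equality holds. It suffices to show in each case that $\cE(t)\neq O(e^{-\lambda t})$ for $\lambda$ above the corresponding term of $\lambda_*$.

\smallskip
\emph{Heavy tails.} Let $\bu=0$ and $f(0)=c\jv^{-n-r}$ with $r>2$. Then $\rho\bv=0$, and $f(t)$ is the law of $e^{-\beta t}V_0+(1-e^{-2\beta t})^{1/2}V_1$, where $V_0\sim f(0)$ and $V_1\sim\mu$ are independent. For large $t$ the set $\{|v|>t\}$ has $f$-mass $p\geq c(te^{\beta t})^{-r}$ and $\mu$-mass $p'\leq e^{-t^2/4}$. By Jensen's inequality, $\cH\geq p\log(p/p')-p\geq p$ for large $t$. Taking $r$ close to $2$ excludes any $\lambda>2\beta$.

\smallskip
\emph{Density waves.} Let $\bu=0$ and
\[
f=\mu\Big(1+\tfrac12e^{-q(t)\kappa^2/2}\cos\kappa(x_1-d(t)v_1)\Big).
\]
This solves the kinetic equation. The momentum $\rho\bv$ is parallel to $e_1$, depends only on $(t,x_1)$ and has mean zero, so it is balanced by the pressure. Since $|\hat\rho(t,\kappa e_1)|\geq\frac14e^{-\kappa^2t/\beta}$, \eqref{e:CK} excludes any $\lambda>2\kappa^2/\beta$.

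\smallskip
\emph{Shear flows.} Let $y$ solve
\begin{equation}\label{e:Volterra}
y'+(\nu\kappa^2+\gamma)y=\gamma\beta\int_0^t\cK(t-s)y(s)\,ds,\qquad y(0)=1,
\end{equation}
and put $\bu=y(t)\cos(\kappa x_1)e_2$. Let $f$ be the law of the process
\[
dX=V\,dt,\qquad dV=\beta(\bu(t,X)-V)\,dt+\sqrt{2\beta}\,d\mathcal B,
\]
started from $\mu$. Then $f$ does not depend on $x_2,\dots,x_n$, and $(X_1,V_1)$ is stationary. So $\rho=1$, and $\bv$ is parallel to $e_2$. The increment $\int_s^tV_1$ is a centered Gaussian with variance $(q+d^2)(t-s)$, independent of $X_1(t)$. Solving the equation for $V_2$ and conditioning on $X_1(t)$, we get
\[
\bv=\beta\int_0^t\cK(t-s)y(s)\,ds\,\cos(\kappa x_1)e_2 .
\]
Since $(\bu\cdot\n)\bu=0$, the fluid equation reduces to \eqref{e:Volterra}. Suppose $y=O(e^{-\ell t})$ for some $\ell>\zeta$. Integrating \eqref{e:Volterra} against $e^{\zeta t}$ gives $F(\zeta)\int_0^\infty e^{\zeta t}y\,dt=1$, which contradicts $F(\zeta)=0$. As $\cE\geq\frac\beta{4\gamma}y^2$, this excludes any $\lambda>2\zeta$.\qed

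\end{document}
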